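# The Expressive Power of Population Protocols with Unordered Data

Claude

*Autonomous unpublished manuscript*

**Abstract.** A population protocol is a network of identical finite-state agents that meet in pairs and must agree on a property of their inputs. Ordinary protocols compute exactly the Presburger predicates. Blondin and Ladouceur gave each agent a read-only datum from an infinite set, which can only be compared for equality, and left open which predicates become computable.

We answer this question. The computable predicates are exactly the Presburger conditions on a finite *summary* of the input, consisting of totals over the data and the contents of boundedly many heavy data. Equivalently, a predicate is computable if and only if both it and its negation can be certified by dividing the data into a fixed number of classes and checking Presburger conditions. The main step is to show that every protocol is blind to certain transfers of agents between data.

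As an application, we show that no protocol decides whether there is a unique most frequent datum, or whether two data together hold a majority.

## 1 Introduction

Sensor swarms and chemical mixtures consist of many indistinguishable agents, each with very little memory. *Population protocols* [2] are a standard model of such networks. Finite-state agents meet in pairs, update their states, and eventually agree on a property of their inputs. Angluin, Aspnes, Eisenstat and Ruppert [3] proved that the properties computable in this way are exactly those definable in Presburger arithmetic.

In this model the inputs come from a fixed finite set, so one protocol cannot run an election with arbitrarily many candidates. Blondin and Ladouceur [7] therefore introduced protocols with *unordered data*. Every agent carries a read-only datum, and two agents that meet learn whether their data are equal. They constructed a protocol deciding whether some datum is held by more than half of the agents. They also determined the power of the immediate observation fragment, in which a meeting changes the state of only one agent.

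**The Expressiveness Problem.** The expressive power of the general model was left open in [7]. The *form* of a datum is the vector that counts its agents in each state, so an input is a finite multiset of forms. The problem is to characterize the properties of such multisets that protocols can compute. It is difficult because the number of data and the sizes of their forms are both unbounded.

### 1.1 What Is Computable with Unordered Data

We show that a protocol can use two kinds of information, and no others. First, it can sort the forms into finitely many linear sets, and count and add up the forms in each set. Second, it can inspect the individual forms of boundedly many *heavy* data. Roughly, a datum is heavy if the input has too little material to build many data of comparable size. The output may be any Presburger condition on these numbers.

This separates predicates that look alike. A datum with an absolute majority is always heavy, whereas a datum that merely wins a plurality need not be.

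### 1.2 Short Witnesses and Replay

Our method has a parallel in the treatment of stateful networks by Alpernas et al. [1]. Once packet order is forgotten, extra packets never disable a run. Their efficient algorithms rest on two observations about restricted classes of such networks: an event that happened once can be made to happen again, and a witness needs only a few active packets.

We use similar observations to study expressiveness. Whatever we need from a long run, we obtain from a short run with few active agents, which can then be replayed on other data. Replaying a run on one datum in place of another cancels a small difference between two inputs.

**The Main Obstacle.** The proof in [3] compares the final configurations of two inputs and repeats their difference. With data, the comparison holds only up to renaming, and one datum may play different roles in the two configurations. We therefore follow a single run to its end, keeping a few agents of some marked data out of it. Most of the work goes into showing that such a reserve can be kept.

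### 1.3 Main Results and Outline

- We define *summary predicates* and *partition predicates*, and state the characterization (Theorem 2 in Section 3).
- We construct a protocol for every predicate that, together with its negation, is a partition predicate (Section 4).
- We develop short witnesses (Section 5) and use them to prove that every computable predicate is a summary predicate (Section 6).
- We apply the characterization to several voting predicates (Section 7).

Section 2 defines the model, and Section 8 discusses earlier work.

## 2 A Formal Model for Protocols with Data

We use the model of [7], with $\mathbb N$ as the set of data. A *protocol* consists of a finite set $Q$ of states, a set $\Sigma\subseteq Q$ of input states, an output map $Q\to\{0,1\}$, and a set of rules in $Q^2\times\{=,\ne\}\times Q^2$.

**Configurations and Runs.** A *place* is a pair $(d,q)$ of a datum and a state. A *configuration* $c$ puts finitely many agents on places, and $c(d)\in\mathbb N^Q$ is the *form* of $d$. We use the following notation:

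- $v@d$ is the vector equal to $v$ on the datum $d$ and zero elsewhere;
- $\mathbf 1_P$ has one agent on each place of the set $P$;
- $c\setminus F$ is $c$ with the data in $F$ deleted.

The *data of* a vector are those on which it is nonzero. A *renaming* is a permutation of the data.

A step chooses a rule and two agents whose states match its left side and whose data satisfy its test. It changes their states and leaves their data unchanged. We write $c\leadsto c'$ if a run leads from $c$ to $c'$, and $c\sim c'$ if each is reachable from the other. Both relations are preserved by renaming and by adding the same configuration to both sides. A configuration $c$ is *bottom* if $c\leadsto c'$ implies $c\sim c'$.

**Computation.** An *input* is a configuration with at least two agents, all in states of $\Sigma$. A protocol *computes* $\varphi$ if, in every bottom configuration reachable from an input $x$, all agents output $\varphi(x)$. Reachability sets are finite, so this agrees with the usual definition by fair runs. Computable predicates are invariant under renaming.

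A *linear set* has the shape $v+\mathbb Np_1+\dots+\mathbb Np_m$, with *base* $v$ and *periods* $p_j$. The Presburger sets are the finite unions of linear sets [11]. We use the following result about protocols without data.

**Theorem 1** ([3]). *A predicate computed by a possibly nondeterministic population protocol without data is a Presburger predicate of the numbers of agents in the input states.*

**Lemma 1.** *Let $\varphi$ be computable, let $M\in\mathbb N$, and let $E\subseteq\mathbb N^\Sigma\setminus\{0\}$ be finite. Consider the inputs consisting of $M$ data with arbitrary forms $u_1,\dots,u_M$, and $n_e$ further data of each form $e\in E$. On these inputs, $\varphi$ is a Presburger predicate of the $u_i$ and $n_e$.*

*Proof.* We simulate the protocol without data. An agent of the $i$-th distinguished datum stores $i$ in its state. Each further datum has bounded size and is represented by one agent that stores its whole form. Two simulating agents that meet can perform any step among the agents they represent, and each outputs what one of its represented agents outputs.

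With at least two simulating agents, this reproduces reachability up to renaming of the further data. Theorem 1 applies, and only finitely many cases remain. ∎

## 3 Classification of Predicates

In this section we define the two classes of predicates that appear in the characterization.

**Summary Predicates.** A *cell* is a linear set
$$C=v+\mathbb Np_1+\dots+\mathbb Np_m\subseteq\mathbb N^\Sigma\setminus\{0\}$$
with linearly independent periods. If a datum $d$ has the form $v+\sum_j z_jp_j$, then $z(d)=(z_1,\dots,z_m)$ is its *weight* in $C$.

A *scheme* consists of an integer $K\ge1$ and a finite list of cells covering $\mathbb N^\Sigma\setminus\{0\}$. Given an input, assign each of its data to the first cell containing its form. For each cell, let the *level* $h_j$ be the largest $n\in\mathbb N$ such that
$$\sum_d\min(z_j(d),n)\ \ge\ Kn,\tag{1}$$
where $d$ ranges over the data assigned to that cell. Such a datum is *light* if $z(d)\le h$, and *heavy* otherwise.

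Inequality (1) fails for $n=h_j+1$. Hence fewer than $K$ data have $z_j(d)>h_j$, and the cell has at most $mK$ heavy data. For the same reason, the total weight $Z$ of its light data satisfies
$$Z_j\le 2Kh_j.\tag{2}$$
When $h_j=0$, this holds because $Z_j=0$.

The *summary* of the input lists, for every cell:

- the level vector $h$;
- the number of light data and their total weight $Z$;
- the weights of the heavy data, sorted lexicographically and padded with zero vectors to length $mK$.

A *summary predicate* is a Presburger condition on the summary, for some fixed scheme. Its negation is again a summary predicate.

**Partition Predicates.** A *partition predicate* is given by Presburger sets $C_1,\dots,C_M\subseteq\mathbb N^\Sigma$ and $S\subseteq(\mathbb N\times\mathbb N^\Sigma)^M$. An input $x$ satisfies it if its data can be divided into possibly empty classes $D_1,\dots,D_M$ such that $x(d)\in C_i$ for all $d\in D_i$, and
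$$\Big(|D_i|,\ \sum_{d\in D_i}x(d)\Big)_{i\le M}\in S.$$

**Theorem 2.** *The following are equivalent for a predicate $\varphi$ on inputs.*

1. *$\varphi$ is computed by a population protocol with unordered data.*
2. *$\varphi$ is a summary predicate.*
3. *Both $\varphi$ and $\neg\varphi$ are partition predicates.*

The next lemma proves that 2 implies 3.

**Lemma 2.** *Every summary predicate is a partition predicate.*

*Proof.* For each cell we use $mK$ *single* classes, each containing at most one datum, and $4mK+1$ *bulk* classes. All of them require that this cell be the first one containing the form. The total weight of a class is determined by its size and the sum of its forms.

For each cell, the global condition asks for a vector $h$ such that:

- every bulk class has total weight at most $h$;
- no datum in a single class has weight at most $h$;
- for each $j$, inequality (1) holds at $h_j$ and fails at $h_j+1$.

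The last requirement is a Presburger condition, because the data in bulk classes contribute their full weights to both sums. The ratio $\sum_d\min(z_j(d),n)/n$ is non-increasing in $n$, so $h$ must be the level vector. Thus any such partition reveals the true summary, which the global condition then tests.

It remains to see that such a partition exists. Divide the light data into as few groups of total weight at most $h$ as possible. At most one group has total weight at most $h/2$, since two such groups could be merged. Every other group exceeds $h_j/2$ for some $j$. By (2), at most $4K$ groups do so for each $j$. ∎

## 4 A Lower Bound on the Expressive Power

We next prove that 3 implies 1. The protocol searches for a certificate of $\varphi$ or of $\neg\varphi$, and resumes the search whenever it notices a defect.

**Lemma 3.** *If $\varphi$ and $\neg\varphi$ are partition predicates, then $\varphi$ is computable.*

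*Proof.* By splitting classes, assume that all the sets $C_i$ are linear. Suppose that one agent of each datum is its *local leader*. Give each agent a *tag* $(i,\ell,a)$ that records its class, whether it is a local leader, and its input state. The global condition is a Presburger condition on the multiset of tags, and we split it into linear sets.

Doing this for both predicates gives finitely many *templates*. A template $s$ has a verdict, a linear set of forms for each class, and a linear set of multisets of tags. For any choice of local leaders, an input $x$ matches some template. Every template that it matches has verdict $\varphi(x)$.

*States.* An agent stores:

- its input state $a$;
- a local and a global leader bit, both initially set;
- a guess $(s,i,\ell)$ and an activity bit, with fixed initial values;
- a *local purse*, a multiset of input states, initially $\{a\}$;
- a *global purse*, a multiset of tokens, initially its own token $(s,i,\ell,a)$.

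It outputs the verdict of $s$. Purses have a fixed capacity, which is at least two and suffices for any base plus any period.

A purse is *proper* for a linear set if it contains the base plus at most one period when its holder is the corresponding leader, and at most one period otherwise. Two agents show a *defect* in any of these cases:

- they guess different templates;
- they have equal data and guess different classes;
- one of them has $\ell$ different from its local leader bit;
- one of them has a purse that is not proper for the linear set named by its guess.

*Rules.* In a meeting, any applicable action below may be taken.

1. Of two global leaders, one resigns. Of two local leaders with equal data, one resigns.
2. If the agents show a defect or one of them is active, both become active.
3. An active agent becomes inactive.
4. Two active agents move one item between their global purses or, if their data are equal, between their local purses.
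5. An active agent that holds a copy of its own token changes its guess and updates that copy accordingly.

*Correctness.* The local purses of a datum $d$ always sum to $x(d)$. The global purses always sum to the multiset of the agents' own tokens.

Call a configuration *final* if all elections are finished, no agent is active, and no pair shows a defect. No rule changes a final configuration. Its purses prove that $x$ matches the common template, so every agent outputs $\varphi(x)$.

It suffices to show that a final configuration can always be reached. First finish the elections. If there is no defect, deactivate all agents. Otherwise activate all agents. Equalize the sizes of the purses, and swap items until each agent holds exactly its own two items. Set the guesses according to a template that $x$ matches.

Each vector to be certified is now a base plus nonzero periods, and there are at most as many periods as agents sharing that vector. So a proper distribution of the items exists. It is reachable, because the equalizing and swapping procedure can be run backwards. Finally, deactivate all agents. ∎

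## 5 Short Witnesses

For Sections 5 and 6, fix a protocol computing $\varphi$. This section collects the consequences of monotonicity that the upper bound needs.

**Orders.** For a finite set $F$ of data, write $c\preceq_F c'$ if $\pi c\le c'$ for some renaming $\pi$ that fixes $F$ pointwise. This is the product of $\mathbb N^{F\times Q}$ with the embedding order on finite multisets of forms, and so it is a better-quasi-order. An *ideal* is a nonempty, directed, downward-closed set. We use these standard facts [9, 13, 16].

- Every infinite sequence has an infinite increasing subsequence. Upward-closed sets have finite bases, and every nonempty family of downward-closed sets has a minimal member.
- A downward-closed set is the union of its finitely many maximal ideals, and every ideal inside it lies in one of them. The ideals of a product are the products of ideals.
- Every infinite sequence of ideals has an infinite subsequence that increases under inclusion.

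**Huge Configurations.** To avoid a long hierarchy of constants, we work in an ultrapower by a non-principal ultrafilter on $\mathbb N$ [12]. Its integers are either standard or *huge* in absolute value. First-order facts about configurations and runs carry over to it (*transfer*). A first-order property of all standard natural numbers also holds for some huge number (*overspill*). Up to the end of Lemma 8, configurations may be nonstandard, while "finite" keeps its standard meaning.

A vector is *small* if the absolute values of its entries have a standard sum. A run is *short* if its length is standard. A short run moves only a small subconfiguration. Up to renaming, the small configurations are the standard ones, so the facts above apply to them. The *profile* of $V$ is the ideal
$$I_F(V)=\{c\text{ small}: c\preceq_F V\}.$$
When $F$ is understood, $V$ *can cover* $c$ if it reaches some $V'$ with $c\preceq_F V'$.

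**Lemma 4.** *Let $\mathcal R$ be a standard set of runs, closed under renamings that fix $F$ and under adding idle agents. There is a standard $\ell$ such that every configuration that starts a run in $\mathcal R$ starts one of length at most $\ell$.*

*Proof.* The starting configurations form an upward-closed set. Choose one run for each element of a finite basis, and replay these runs in larger configurations. The statement carries over by transfer. ∎

We mainly use three instances, in which $c$ and $z$ are small. The last two come from taking $\mathcal R$ to be a set of cycles.

- **(a)** If $V$ can cover $c$, it can do so within a standard number of steps that depends only on $c$ and $F$.
- **(b)** If $V\sim V'$ for some $V'$ with $c\preceq_F V'$, then $V'$ can be chosen with $V'-V$ small.
- **(c)** If $V\sim V+z$, then $c'\sim c'+z$ for some small $c'\le V$.

By (a), the set of small configurations that $V$ can cover depends only on $I_F(V)$, and grows with it.

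In the next two lemmas, $P$ is a subset of $F\times Q$.

**Lemma 5.** *There is a standard $R$ such that, for all configurations $U,V$ and all $n$,*
$$U+n\mathbf 1_P\sim V+n\mathbf 1_P\quad\text{implies}\quad U+R\mathbf 1_P\sim V+R\mathbf 1_P.$$

*Proof.* By transfer, it suffices to treat standard configurations. Write $U\equiv_nV$ for the premise. These equivalences grow with $n$. They are preserved by addition and by renamings that fix $F$, and equivalent configurations have the same data.

Assume that $F$ consists of the smallest data. Order places by datum and then by state, and compare two configurations at the largest place where they differ. Let $N_n$ consist of the configurations that are not least in their $\equiv_n$-class.

The set $N_n$ is closed under adding agents, and under renamings that fix $F$ and preserve the order of the data present. By Higman's lemma [13], these operations generate a well-quasi-order. So the increasing sequence $N_n$ is constant from some $R$ onwards. If two $\equiv_R$-classes merged later, one of their least elements would enter $N_n$. Hence no classes merge. ∎

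Call $P$ *pumpable* from $V$ if $V$ can cover $n\mathbf 1_P$ for every standard $n$.

**Lemma 6.** *There is a standard $R$ such that, for all $V$ and all standard $n$, if $P$ is pumpable from $V+n\mathbf 1_P$, then it is pumpable from $V+R\mathbf 1_P$.*

*Proof.* Otherwise there are configurations $V_1,V_2,\dots$ whose least sufficient values $n_1<n_2<\cdots$ are standard. Choose $i<j$ with $I_F(V_i)\subseteq I_F(V_j)$. Then $n_i$ also suffices for $V_j$, a contradiction. ∎

## 6 An Upper Bound on the Expressive Power

In this section we prove that 1 implies 2 in Theorem 2. We first show that, among many large data, *some* two can exchange agents without affecting $\varphi$. We then deduce that *any* two light data of the same cell can do so.

### 6.1 A Run Can Keep a Reserve

Fix a finite set $F_0$ of *marked* data and a standard number $B$. Let $R$ satisfy Lemmas 5 and 6 for all $P\subseteq F_0\times Q$. We use three definitions.

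- $V\leadsto_PV'$ means $V-B\mathbf 1_P\leadsto V'-B\mathbf 1_P$. Thus $B$ agents on each place of $P$ stay out of the run.
- $V$ is *$P$-high* if $V\ge(B+R)\mathbf 1_P$.
- $\mathrm{Unb}(V)$ is the set of places $\kappa\in F_0\times Q$ such that $\{\kappa\}$ is pumpable from $V$.

The relation $\leadsto_P$ is transitive and implies $\leadsto_{P'}$ for $P'\subseteq P$. The set $\mathrm{Unb}(V)$ can only shrink along a run. By Lemma 5,
$$\text{if }V\sim V'\text{ and both are }P\text{-high, then }V\leadsto_PV'.\tag{3}$$

**Lemma 7.** *Let $V$ be $P$-high, with $\mathrm{Unb}(V)\subseteq P$. There are a bottom configuration $V^*$ and a set $P^*\subseteq P$ such that $V\leadsto_{P^*}V^*$, and $P^*$ is exactly the set of places in $F_0\times Q$ on which $V^*$ is huge.*

*Proof.* We use induction on $|P|$. Reachability sets of standard configurations are finite. By transfer, we can therefore choose a $P$-high $Y$ with $V\leadsto_PY$ such that
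$$\text{if }Y\leadsto_PY'\text{ and }Y'\text{ is }P\text{-high, then }Y'\leadsto_PY.\tag{4}$$

*Raising the places.* Let $P_1$ be a maximal subset of $P$ that is pumpable from $Y$. By Lemma 6 it is pumpable from $Y-B\mathbf 1_{P_1}$. Overspill gives $Y\leadsto_{P_1}Y_1$ with $Y_1$ huge on $P_1$. Short runs keep these places huge, so maximality and (a) give $\mathrm{Unb}(Y_1)=P_1$.

If $P_1\ne P$, apply the induction hypothesis to $Y_1$. Otherwise replace $Y$ by $Y_1$, which also satisfies (4). If $Y$ is now bottom, we are done. So assume that there is $U\sim Y$ with a step to a configuration $U'$ that cannot reach $Y$.

Call a place of $P$ *low* if $U$ is standard on it. Passing through $U$ may use up the reserve on the low places. We will find another route, which keeps the reserve on the places that remain unbounded.

*Looking past the exit.* Among the configurations reachable from $U'$ by short runs, choose $W_0$ with $P'=\mathrm{Unb}(W_0)$ minimal. Then $P'\subseteq P$, and short runs from $W_0$ do not change $\mathrm{Unb}$.

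The whole set $P'$ is pumpable from every configuration that $W_0$ reaches by a short run. Indeed, by (a), raising one more place to $n$ takes a bounded number of steps, so it suffices to raise the previous places high enough first. Hence there are short runs $W_0\leadsto W_1\leadsto W_2\leadsto\cdots$ with $W_i\ge i\mathbf 1_{P'}$.

Choose a finite $F\supseteq F_0$ for which $I_\emptyset(U\setminus F)$ is minimal. Then
$$I_\emptyset(U\setminus F)=I_\emptyset(U\setminus F'')\quad\text{for every finite }F''\supseteq F.\tag{5}$$
Choose two members $W=U+\alpha$ and $W'=U+\beta$ of the sequence such that
$$I_F(W)\subseteq I_F(W'),\qquad W'\ge W+B+R\ \text{ on the low places of }P'.\tag{6}$$
Both are reached from $U$ by short runs. So there is a small $a\le U$ with $a\leadsto a+\alpha$ and $a\leadsto a+\beta$. Let $G$ be the set of data of $a$.

*Taking a loan.* We construct a small vector $\Delta$ with these properties:

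- $U\sim U+\Delta$;
- $\Delta\ge0$ on the places of $F\times Q$ where $U$ is standard;
- $\Delta\ge B+R$ on the low places;
- $\Delta$ is zero on the data in $G\setminus F$.

Since $U\sim Y$, instance (b) gives configurations $U_i\sim U$ with $U_i-U$ small and $U_i\ge i\mathbf 1_P$. Choose $i<j$ such that $I_F(U_i)\subseteq I_F(U_j)$ and $U_j>U_i$ on every low place.

By (c), the reversible change $U-U_i$ needs only a small part of $U_i$. It can therefore be replayed in $U_j$, after a renaming that fixes $F$. The result is a configuration $U+\delta\sim U$, where $\delta$ is small and equals $U_j-U_i$ on $F$. Thus $\delta$ is nonnegative on the places of $F\times Q$ where $U$ is standard, and positive on the low places.

By (c) again, the change $\delta$ needs only a small part of $U$. By (5), that part has $B+R$ copies in $U$ that agree on $F$, and whose other data are pairwise disjoint and avoid $G$. The corresponding copies of $\delta$ can be applied one after another, since none decreases a standard place on $F$. Let $\Delta$ be their sum.

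The configuration $U+\Delta-a$ is nonnegative and $P$-high. So $U+\Delta\leadsto_PW+\Delta$ and $U+\Delta\leadsto_PW'+\Delta$, and all three configurations are $P$-high. By (3) and (4),
$$Y\ \sim\ U\ \sim\ W+\Delta\ \sim\ W'+\Delta.$$

*Repaying the loan.* By (c), there is a small $c\le W+\Delta$ with $c\sim c-\alpha-\Delta$. Enlarge it so that $c\ge a+\alpha+\Delta$. Let $F'$ consist of $F$ and the data of $\Delta$. We claim that $\pi c\le W'+\Delta$ for some renaming $\pi$ that fixes $F'$.

- On $F$, the inequality follows from (6).
- On $F'\setminus F$, it holds because $W=W'=U$ there.
- The rest of $c$ lies in $W\setminus F$, so by (6) it has a copy in $W'\setminus F$. Keep the part of this copy that lies on $G$, which already avoids $F'$. Its other part lies where $W'=U$, and by (5) it can be moved to data outside $F'\cup G$.

This proves the claim. Since $\pi\Delta=\Delta$, we obtain
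$$Y\ \sim\ W'+\Delta\ \sim\ U^*:=W'-\pi\alpha,\qquad U^*\ge\pi a.$$
On $F_0$ we have $U^*-\pi a=(W'-W)+(U-a)$. By (6), $U^*-\pi a$ is therefore $P'$-high. Now (3) gives $Y\leadsto_{P'}U^*$, and the run $\pi a\leadsto\pi a+\pi\alpha$ gives $U^*\leadsto_{P'}W'$.

The configuration $W'$ is $P'$-high, and $\mathrm{Unb}(W')=P'$. If $P'=P$, then (4) gives $U'\leadsto W'\leadsto Y$, contrary to the choice of $U'$. Hence $P'\subsetneq P$, and the induction hypothesis for $W'$ completes the proof. ∎

### 6.2 Among Many Large Data, Two Can Exchange Agents

Let $T\subseteq\mathbb Z^\Sigma$. Two distinct data $d,d'$ *can exchange $T$* in an input $x$ if, for all $t\in T$, the vector $x+t@d-t@d'$ is an input with the same value of $\varphi$ as $x$. A *functional* is a linear map with integer coefficients and values in $\mathbb Z$.

**Lemma 8.** *Let $\Lambda$ be a nonzero subgroup of $\mathbb Z^\Sigma$. There are $k,N\ge1$ and a finite set $\mathcal F$ of functionals, none identically zero on $\Lambda$, with the following property. For every finite $T\subseteq N\Lambda$ there is $\theta$ such that, in any input $x$, among any $k$ data $d$ satisfying $|f(x(d))|\ge\theta$ for all $f\in\mathcal F$, two can exchange $T$.*

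*Proof.* Suppose not. Enumerate the functionals that do not vanish on $\Lambda$ as $f_1,f_2,\dots$. For each standard $k$, the statement fails with $N=k!$ and $\mathcal F=\{f_1,\dots,f_k\}$.

Taking $\theta$ huge gives a finite $T_k\subseteq k!\Lambda$, an input $X_k$, and a set $F_k$ of $k$ marked data. The values $f_i(X_k(d))$ are huge for $i\le k$ and $d\in F_k$, and no two marked data can exchange $T_k$. Covering is understood with respect to $F_k$.

*Settling each input.* Choose $Y_k$, reachable from $X_k$ by a short run, for which the set of small configurations that it can cover is minimal. Further short runs do not change this set. Let $I_k$ be one of its maximal ideals. It is described by a vector $y_{k,d}\in(\mathbb N\cup\{\omega\})^Q$ for each marked $d$, and an ideal $J_k$ for the unmarked data. Let $P_k$ be the set of places with entry $\omega$.

Choose $w\in I_k$ that lies in no other maximal ideal and attains all finite entries of the $y_{k,d}$. Call a configuration *home* if it is reached from $Y_k$ by a short run and lies above $w$ in $\preceq_{F_k}$. Its profile is then contained in $I_k$, so it agrees with all those finite entries. We may assume that $Y_k$ is home.

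By (a), every short run from $Y_k$ extends to a home configuration within a fixed standard number of steps. So the marked places outside $P_k$ are bounded along short runs, and (a) gives $\mathrm{Unb}(Y_k)=P_k$.

For a marked $d$, consider the runs $a\leadsto b$ with $a\in I_k$ such that $b(d)-a(d)$ is zero wherever $y_{k,d}$ is finite. Let $L_{k,d}\subseteq\mathbb Z^Q$ be the group generated by these differences. We claim that, for each functional $f$ on $\mathbb Z^Q$,
$$\text{if }f\text{ vanishes on }L_{k,d}\text{ and }Y_k\leadsto V,\text{ then }f(V(d)-Y_k(d))\text{ is standard.}\tag{7}$$
Indeed, a short run from $Y_k$ to a home configuration changes the form of $d$ by an element of $L_{k,d}$. So the change of $f$ is uniformly bounded along short runs from $Y_k$. Lemma 4, applied to the runs that exceed this bound, extends the bound to all runs.

*Finding interchangeable data.* Label each marked datum by $y_{k,d}$ and the rank of $L_{k,d}$. Order the labels componentwise on the vector and by equality on the rank. This is a well-quasi-order. By Higman's lemma, we can pass to a subsequence of the indices $k$ along which the $J_k$ increase, and each set of marked data injects into the next without decreasing labels.

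The sets grow in size, so each set after the first has a datum outside the image of its predecessor. Choose one such datum from each set, and then choose $2^{|Q|}+1$ of them whose labels increase. Let $d_0\in F_{k_0}$ be the first. For any sufficiently late $k$ in the subsequence, let $A\subseteq F_k$ be the set of their images. These images are distinct, their labels dominate that of $d_0$, and they avoid the image of $F_{k_0}\setminus\{d_0\}$.

Let $L=L_{k_0,d_0}$, and choose finitely many of its defining runs $\rho_1,\dots,\rho_s$ whose differences $g_1,\dots,g_s$ generate it. For $d\in A$, obtain $\rho_i^d$ by renaming $\rho_i$ as follows. Send $d_0$ to $d$, the other marked data to their images in $F_k$, and the unmarked data to unmarked data chosen independently of $d$.

For each $i$, the pointwise maximum $\hat a_i$ of the starting configurations of the runs $\rho_i^d$ belongs to $I_k$. It follows that $L\subseteq L_{k,d}$ for $d\in A$. The ranks agree, so the two groups have the same rational span. Moreover,
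$$\text{the effects of }\rho_i^d\text{ and }\rho_i^{d'}\text{ differ by }g_i@d-g_i@d'.\tag{8}$$

*Choosing the constants.* For $S\subseteq Q$, let $\mathbb Z^S$ denote the vectors supported on $S$. Call $S$ *sufficient* if $\Lambda$ lies in the rational span of $L+\mathbb Z^S$. The group $L$ does not depend on $k$, so we can fix $k$ in the subsequence so large that:

1. for every $S$, the number $k!$ annihilates the torsion of $\mathbb Z^Q/(L+\mathbb Z^S)$;
2. for every insufficient $S$, some functional vanishing on $L+\mathbb Z^S$ restricts to one of $f_1,\dots,f_k$ on $\mathbb Z^\Sigma$;
3. every coordinate projection that does not vanish on $\Lambda$ is among $f_1,\dots,f_k$.

By the first condition, for every sufficient $S$ and every $t\in T_k$ we can fix a decomposition
$$t=\sum_i n_ig_i+t',\qquad t'\in\mathbb Z^S.\tag{9}$$
Let the standard number $B$ bound all the $|n_i|$ and the absolute values of all entries of the vectors $t'$. Use this $B$, with $F_0=F_k$, in Section 6.1.

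*The run from $X_k$.* Go to $Y_k$, and then cover $H\mathbf 1_{P_k}$ by a short run, for a standard $H$ to be chosen. Next, for each $i$ and each $d\in A$, do the following $B$ times: cover $\hat a_i$ and replay $\rho_i^d$.

By (a), the length of this replay phase has a bound independent of $H$. So by choosing $H$ we can keep the places of $P_k$ above any prescribed standard number throughout the phase. In particular, we make its last configuration $V$ be $P_k$-high.

Lemma 7 gives $V\leadsto_{P^*}V^*$ with $V^*$ bottom. Since $|A|>2^{|Q|}$, there are distinct $d,d'\in A$ for which $V^*(d)$ and $V^*(d')$ are huge on the same set $S$ of states.

This set is sufficient. Otherwise take $f$ from the second condition. Then $f(V^*(d))$ is standard. By (7), so is $f(Y_k(d))$, and hence so is $f(X_k(d))$, a contradiction.

*The run from the modified input.* Let $t\in T_k$ and $X'=X_k+t@d-t@d'$. By the third condition, $X'$ differs from $X_k$ only on huge places. So $X'$ is an input, and it can follow our run up to the replay phase.

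In that phase, use the decomposition (9) for $S$. If $n_i>0$, replace $n_i$ replays of $\rho_i^d$ by $\rho_i^{d'}$. If $n_i<0$, make $|n_i|$ opposite replacements. Before and after each replay, the two runs differ only on $P_k$, by an amount bounded independently of $H$. So for large $H$ the modified run is valid. By (8), it ends in $V+t'@d-t'@d'$.

The remaining difference is supported on $P^*$ and is bounded by $B$. The reserve covers it, so
$$X'\leadsto V^*+t'@d-t'@d'.$$
This configuration has the same profile as $V^*$. Like $V^*$, it therefore cannot reach an agent whose output differs from $\varphi(X_k)$. Hence $\varphi(X')=\varphi(X_k)$ for all $t\in T_k$, contrary to the choice of $X_k$. ∎

From here on, all objects are standard. Call a cell $v+\sum_j\mathbb Np_j$ *good* if its periods have even entries and there is $k\ge2$ with the following property. In any input, among any $k$ data with forms in $v+\sum_j\mathbb N\,p_j/2$, two can exchange
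$$T=\Big\{\sum_j a_jp_j:\ a_j\in\{0,\pm\tfrac12,\pm1\}\Big\}.$$

**Lemma 9.** *Finitely many good cells cover $\mathbb N^\Sigma\setminus\{0\}$.*

*Proof.* We cover the nonzero forms in any coset $\Gamma$ of any subgroup $\Lambda\subseteq\mathbb Z^\Sigma$, by induction on the rank $m$ of $\Lambda$. Cells without periods are good, which settles $m=0$.

For $m>0$, take $k,N,\mathcal F$ from Lemma 8, and add to $\mathcal F$ the coordinate projections that do not vanish on $\Lambda$. The hyperplanes $f=0$ divide the span of $\Lambda$ into pointed rational cones. Triangulate these into cones generated by independent vectors $p_1,\dots,p_m\in2N\Lambda$. Then $\Gamma$ is a finite union of sets $u+\sum_j\mathbb Np_j$.

Consider one such set, and take $\theta\ge1$ for the corresponding $T$. Each $f\in\mathcal F$ has the same weak sign on all the $p_j$ and is nonzero on at least one. So, for large $n$ and $v=u+n\sum_jp_j$, each $f$ has a fixed sign and absolute value at least $\theta$ on $v+\sum_j\mathbb R_{\ge0}\,p_j$.

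Thus $v+\sum_j\mathbb Np_j$ either contains no nonnegative vector or is a good cell. The remaining points of $u+\sum_j\mathbb Np_j$ have some coefficient below $n$, and lie in finitely many cosets of rank $m-1$. ∎

### 6.3 Light Data Can Exchange Agents Freely

Fix a good cell with $m$ periods and constant $k$. All data mentioned in this subsection start with forms in this cell. The rest of the input is arbitrary.

Our goal is to prove
$$\varphi(x+p@d)=\varphi(x+p@d')\tag{10}$$
for a period $p$ and suitable distinct data $d,d'$. Call a modification of $x$ *safe* if it changes neither side of (10). We use two operations.

**Sweeping.** Let $k'$ be the two-colour Ramsey number for cliques of size $k$. Among any $k'$ data other than $d,d'$, two can exchange $T$ in both inputs of (10). Otherwise, colouring each pair by an input in which it fails would give $k$ data contradicting goodness.

Now take a set of data other than $d,d'$ whose $j$-th weights lie in an interval, possibly unbounded above. While at least $k'$ of these weights are not at an endpoint, find such a pair among those data. Move one period $p_j$ from the datum with the smaller $j$-th weight to the other, in either direction in case of a tie.

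This is safe and stays within the interval. It preserves the sum of the weights and increases the sum of their squares. So the process ends, with fewer than $k'$ of the weights away from the endpoints.

**Splitting Copies.** Suppose that $k$ data have the same form $\mu\in v+\sum_j\mathbb N\,p_j/2$. By goodness and renaming, any two of them can be replaced by $\mu+t$ and $\mu-t$, for $t\in T$, without changing $\varphi$. This holds whatever the other data are, and it can also be read backwards.

Let $n=3k+1+mk'$.

**Lemma 10.** *Equation (10) holds if there are disjoint sets $A,A'$ of $n$ data each, avoiding $d$ and $d'$, such that all weights in $A$ are at least $z(d)$ and all weights in $A'$ are at least $z(d')$.*

*Proof.* We use induction on the sum of the entries of $z(d)$ and $z(d')$. If both weights are zero, the two inputs differ by a renaming.

Otherwise assume, by symmetry, that $z_i(d)>0$, and let $w=x(d)$. For each $j$, sweep $A$ in the interval $[z_j(d),\infty)$. At least $3k+1$ members of $A$ now have the form $w$. Let $e$ be one of them. We show that moving $p_i$ from $d$ to $e$ is safe.

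In $x+p@d'$, this move is a splitting of copies.

In $x+p@d$, put $\mu=w+p/2$. Split $k$ pairs among the other $3k$ copies into $\mu$ and $w-p/2$. The forms of $d$ and $e$ are $\mu+p/2$ and $\mu-p/2$. As $k$ copies of $\mu$ are present, we may replace these two forms by $\mu,\mu$, and then by
$$\mu+(p/2-p_i)=w+p-p_i,\qquad \mu-(p/2-p_i)=w+p_i.$$
Finally, undo the $k$ splittings. The net effect is the desired move.

The weight of $d$ has decreased and the hypothesis still holds, so induction applies. ∎

**Lemma 11.** *Let $K\ge2+k'+m(2n+mk')$ and $h\in\mathbb N^m$. Equation (10) holds if $z(d),z(d')\le h$ and there is a set $A$ of other data with*
$$\sum_{e\in A}\min(z_j(e),h_j)\ge(K-2)h_j\quad\text{for all }j.$$

*Proof.* The case $h=0$ holds by renaming. Otherwise we safely produce $2n$ data of weight $h$, and then apply Lemma 10.

For each $j$ with $h_j>0$, sweep in $[0,h_j]$ those members of $A$ whose $j$-th weight lies in that interval. The sums in the hypothesis do not change. Hence at least $K-2-k'$ members of $A$ now have $j$-th weight at least $h_j$. For these indices $j$, choose pairwise disjoint sets $A_j$, each consisting of $2n+mk'$ such members.

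Sweep $A_j$ in $[h_j,\infty)$ for the $j$-th weight, and in $[0,\infty)$ for every other weight. This leaves a group $G_j$ of $2n$ data whose $j$-th weight is $h_j$ and whose other weights are zero.

Choose one group to receive the weights of all the others. Empty each other group $G_j$ into it, one period $p_j$ at a time. Always take from a member with the largest $j$-th weight, and give to a member with the smallest.

Once the period is removed, the donor and the receiver each have the least weight in their own groups. So Lemma 10, applied to this pair in each input of (10), shows that the move is safe. At the end, all $2n$ members of the receiving group have weight $h$. ∎

### 6.4 Computable Predicates Are Summary Predicates

*Proof of Theorem 2.* By Lemmas 2 and 3, it remains to show that $\varphi$ is a summary predicate. Take the scheme formed by the cells of Lemma 9 and a number $K$ that satisfies Lemma 11 for all of them.

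Given an input $x$, repack the light data of each cell. The $i$-th light datum receives the $j$-th weight
$$\min\big(h_j,\ \max(0,\ Z_j-(i-1)h_j)\big).$$
This arrangement has the same total weight as the original one. It can be reached by moving single periods between light data, keeping all their weights between $0$ and $h$.

Throughout these moves we keep the original assignment to cells and the original levels. The left side of (1) at $h_j$ then stays constant, and the two data involved in a move contribute at most $2h_j$ to it. By Lemma 11, each move preserves $\varphi$.

By (2), only the first $2K$ light data of a cell can have nonzero weight after repacking. So the repacked input has boundedly many data with arbitrary forms, and all its other forms are bases of cells. These forms and their multiplicities are Presburger-definable from the summary of $x$. By Lemma 1, so is $\varphi(x)$. ∎

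## 7 Case Studies

We illustrate the characterization on counting and voting predicates.

**Counting Data.** Divide the forms into finitely many Presburger sets. Any Presburger condition on the number of data in each set and the sum of their forms is computable. Here the partition is forced, so the condition and its negation are both partition predicates. One example is that the number of distinct data is even.

In the remaining examples there is one input state, so the form of a datum is its size.

**Absolute Majority.** Take the single cell $1+\mathbb N$ and $K=3$. A datum with an absolute majority has positive weight, at least as large as the total weight of the others. By (1), it cannot be light. So absolute majority is a summary predicate, which recovers its computability [7].

**Corollary 1.** *None of the following predicates is computable by a population protocol with unordered data.*

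1. *All data that occur are equally frequent.*
2. *There is a unique most frequent datum.*
3. *Some two data together are held by more than half of the agents.*

*Proof.* Consider a partition predicate with $M$ classes. Its sets $C_i\subseteq\mathbb N$ are ultimately periodic, with a common period $p\ge1$. Suppose that a satisfying input has $r=3M+1$ data of one sufficiently large size $s$. Four of them share a class. Changing two of these to size $s+p$ and the other two to size $s-p$ gives another satisfying input.

This change destroys the first predicate on $r$ data of size $s$. It destroys the second if we add one datum of size $s+1$. It destroys the negation of the third if we instead add one datum of size $(r-2)s$, since the two largest data then start with exactly half of the agents. In each case, condition 3 of Theorem 2 fails. ∎

The third predicate is itself a partition predicate. So the requirement on $\neg\varphi$ in Theorem 2 cannot be dropped.

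## 8 Conclusion and Related Work

We determined the predicates computable by population protocols with unordered data. They have a syntactic description by summaries and an equivalent description by two-sided certificates.

### 8.1 Related Work

**Protocols with Data.** The closest work is that of Blondin and Ladouceur [7], who introduced the model and posed the problem. Their characterization covers the immediate observation fragment. To our knowledge, no characterization of the general model was known. Van Bergerem et al. [5] proved that it is undecidable whether a given protocol computes any predicate. Blondin et al. [6] study the different model of totally ordered agents, where they characterize the immediate observation fragment. Their semi-deciders play a role similar to our one-sided certificates.

**Protocols without Data.** We use the theorem of [3] in Lemma 1. The rest of our upper bound reduces arbitrary inputs to those covered by that lemma. Lemma 8 is reminiscent of Muchnik's local periodicity criterion for Presburger definability [17].

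**Monotone Systems.** Replay and witnesses with few active packets also appear in [1], although no theorem of that paper is needed here. The underlying techniques go back to Karp and Miller [15], Rackoff [19], and the theory of well-structured systems [10]. Lemma 4 is standard in that theory. Lemma 5 is the congruence version of the finite basis argument of Cohen [8] and of Aschenbrenner and Hillar [4]. Kamiński and Lasota [14] study the decidability of mutual reachability in nets with data.

**Logics of Multisets.** Partition predicates combine conditions on individual data with arithmetic on sums, as do the multiset constraints of Piskac and Kuncak [18]. Corollary 1 shows that existential formulas of this kind are strictly more expressive than protocols.

### 8.2 Future Work

**Effective Bounds.** Our upper bound is not constructive. It does not produce a scheme from a protocol, or bound the size of one.

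**Efficiency.** The protocol of Lemma 3 performs an exhaustive search. We have not tried to optimize its running time or its number of states.

**Ordered Data.** The proofs of Lemmas 7 and 8 move small configurations freely to other data. With ordered data this is no longer possible, and a characterization would need further ideas.
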